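\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tr}[1]{[\![#1]\!]}

\begin{document}
\title{Eliminating Skolem functions in logic without equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pudl\'ak has asked whether a Skolem function can shorten first-order proofs superexponentially.
We answer this question for logic \emph{without equality}, with no restriction on cuts.
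Skolem functions can be removed from a proof of size $s$ at size $2^{O(s^{2}\log s)}$, where the previous bounds were non-elementary.
We also show that one unary Skolem function can yield an exponential speed-up.
It follows that deskolemization of proofs with cuts has exponential cost.
\end{abstract}

\maketitle

\section{Introduction}
Adding a Skolem function to a theory yields no new theorems in the old language, but it may well yield shorter proofs.
Suppose that predicate logic proves $\forall\bar x\,\exists y\,\varphi(\bar x,y)$, let $f$ be a new symbol, and consider the axiom
\begin{equation}\label{sk}\tag{$\Sk$}
\forall \bar x\,\varphi(\bar x,f(\bar x)).
\end{equation}
Problem 22 in \cite{CK}, due to Pudl\'ak, asks whether for some $\varphi$ this axiom gives a \emph{superexponential} speed-up, measured by the number of symbols in proofs.
As the usual calculi agree only up to polynomial factors, `exponential' will mean $2^{s^{O(1)}}$.

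\medskip

Several special cases are understood.
Avigad eliminates Skolem functions at polynomial cost from theories that can code finite functions (\cite{Av}).
Baaz, Hetzl, and Weller ask how long the shortest proof of a formula can be, given a proof of its Skolemization, and they obtain exponential upper and lower bounds for \emph{cut-free} proofs (\cite{BHW}).
Komara, using a calculus closely related to those of \cite{AB}, obtains a linear bound when the cuts are suitably restricted (\cite{Ko}).
He records the general problem as open, both with and without equality.
For arbitrary proofs the known methods pass through cut elimination or a similar procedure, and so have non-elementary cost.

\medskip

We settle the problem for predicate logic without equality.
In Section~\ref{lower}, we show that polynomial elimination is impossible, already for the axiom
\begin{equation}\label{dr}\tag{$\Sk_{P}$}
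\forall x\,\big(\exists z\,P(x,z)\to P(x,f(x))\big).
\end{equation}
In Section \ref{upper}, we prove our main result: \emph{Skolem functions can always be eliminated at exponential cost}.
Thus the answer to Pudl\'ak's question is negative for this logic, and the bound is optimal up to a polynomial in the exponent.
In Section \ref{appl}, we derive the same conclusion for the Skolemization of an arbitrary sentence.
Proofs that use a congruence axiom $\bar x=\bar x'\to f(\bar x)=f(\bar x')$ for the new symbol are not covered by our upper bound.

\medskip

Our interest in the question comes from an idea of van den Berg and Sanders (\cite[\S3.2]{BS}).
They show that \emph{Transfer} without parameters is conservative over arithmetic, because the witness it requires is supplied by the Drinker's principle $\exists y\,(\varphi(y)\to\forall z\,\varphi(z))$.
A parameter would turn this witness into a Skolem function.
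Thus Skolem \emph{constants} come for free, while Skolem \emph{functions} need not.
Our bounds make this distinction quantitative.
For the upper bound, we replace a Skolem function by a finite stock of Skolem constants, which is renewed at every quantifier.
The difficulty is to keep the stock both bounded and coherent when terms are substituted for variables.
We do so by identifying terms separately for each \emph{address} at which they may occur inside a larger term.

\section{Preliminaries}
\subsection{Predicate calculus and Skolem axioms}
In this section, we fix the calculus.
The logical symbols are $\neg,\to,\forall$, and the others are abbreviations.
There is no logical symbol for equality.
Constants count as function symbols, and $\FV(\chi)$ is the set of free variables of $\chi$.

\medskip

A \emph{proof} is a sequence of formulas.
It may use a complete finite set of propositional axiom schemes, hypotheses that are sentences, Modus Ponens, and the following:
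\begin{itemize}
\item[(Q)] the axioms $\forall x\,\chi\to\chi[t/x]$, where $t$ is free for $x$ in $\chi$ and does not contain~$x$;
\item[(G)] the rule from $\sigma\to\chi$ to $\sigma\to\forall x\,\chi$, where $x\notin\FV(\sigma)$.
\end{itemize}
The case of (Q) where $t$ contains $x$ is derived by passing through a fresh variable.
The \emph{size} of a proof is its number of symbols, and an \emph{$L$-proof} is a proof in the language $L$.
Hilbert-style calculi and the sequent calculus with cut simulate each other polynomially (See \cite[\S4]{Pu}), so our choice is only a matter of convenience.

\medskip

For the applications, we allow several Skolem functions at once.

\begin{defi}[Skolem system]\label{system}
A \emph{Skolem system} over $L$ is a finite list $f_{1},f_{2},\dots$ of new function symbols, together with sentences
\begin{gather}
\forall\bar x\,\varphi_{j}(\bar x,\bar u_{j}(\bar x),f_{j}(\bar x)),\tag{$\Sk_{j}$}\\
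\forall\bar x\,\forall\bar y\,\exists y\,\varphi_{j}(\bar x,\bar y,y).\tag{$\Ex_{j}$}
\end{gather}
Here $\varphi_{j}$ is an $L$-formula with all free variables shown.
Each entry of the tuple $\bar u_{j}(\bar x)$ has the form $f_{i}(\bar x')$, where $i<j$ and $\bar x'$ is an initial segment of $\bar x$.
We call $f_{j}(\bar t)$ a \emph{Skolem term}, and the entries of $\bar u_{j}(\bar t)$ its \emph{predecessors}.
\end{defi}
The axiom \eqref{sk} is the case of a single symbol and empty $\bar y$.

\begin{nota}[Informal derivations]
We describe formal proofs in words.
In doing so, we freely use the deduction theorem, introduction and elimination of quantifiers, extraction of a conjunct, replacement of equivalents, and case distinctions over a given disjunction.
Each of these has polynomial cost.
\end{nota}

\subsection{Introducing local models}
Both of our bounds rest on a semantics in which only finitely many objects have been chosen at any moment.
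The idea is not new: it is a variant of the cylindric bases used to study provability with finitely many variables (\cite{Ma,HHM}), and is akin to the forcing in \cite{Av}.

\begin{defi}[Local model]\label{local}
Let $\pi$ be a proof and $V$ its set of variables.
A \emph{local model} for $\pi$ provides a set of \emph{$X$-positions} for each $X\subseteq V$, and mutually compatible restriction maps $w\mapsto w\res Y$ for $Y\subseteq X$.
Each atom $\alpha$ of $\pi$ has a truth value at each $X$-position with $X\supseteq\FV(\alpha)$, and this value is invariant under restriction.
We require the following.
\begin{itemize}
\item[(L1)] There is an $\emptyset$-position, and every $X$-position extends to $X\cup\{x\}$.
\item[(L2)] If $X\subseteq Y$ and $x\notin Y$, then a $Y$-position and an $(X\cup\{x\})$-position that agree on $X$ have a common extension to $Y\cup\{x\}$.
\item[(L3)] For every axiom (Q) in $\pi$ with $x\in\FV(\chi)$ there is a property of positions, read `$x$ \emph{matches} $t$', which depends only on the restriction to $\FV(t)\cup\{x\}$.
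Every $Y$-position with $\FV(t)\subseteq Y$ and $x\notin Y$ has an extension to $Y\cup\{x\}$ with this property.
At a position with this property, $\alpha$ and $\alpha[t/x]$ have the same value whenever both are evaluated there and $\alpha$ is an atom of $\chi$ outside the scope of any quantifier on $x$.
\end{itemize}
\end{defi}
Truth of a subformula of $\pi$ at a position $w$ is defined classically for $\neg$ and $\to$.
For $Z=\FV(\forall x\,\chi)$, we put
\begin{equation}\label{truth}
w\models\forall x\,\chi\quad\text{iff}\quad\text{every extension of $w\res Z$ to $Z\cup\{x\}$ satisfies $\chi$}.
\end{equation}
Hence the truth of $\chi$ at $w$ depends only on $w\res\FV(\chi)$.
A formula $\chi$ is \emph{valid} if it is true at every $\FV(\chi)$-position.

\begin{lem}\label{sound}
In a local model for $\pi$, the following hold.
\begin{enumerate}
\item[(a)] Let $w$ be a $Y$-position, with $\FV(\forall x\,\chi)\subseteq Y$ and $x\notin Y$.
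Then $w\models\forall x\,\chi$ if and only if every extension of $w$ to $Y\cup\{x\}$ satisfies $\chi$.
\item[(b)] If the hypotheses of $\pi$ are valid, then so is every line of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the forward direction follows by restriction and the reverse one by (L2).

\medskip

For (b), consider first an axiom (Q).
If $x\notin\FV(\chi)$, it is valid by (a) and (L1).
Otherwise, we claim that $\chi'$ and $\chi'[t/x]$ have the same value wherever $x$ matches $t$, for each subformula $\chi'$ of $\chi$ outside the scope of any quantifier on $x$.
We use induction on $\chi'$.
Atoms are covered by (L3), and connectives are immediate.
Let $\chi'$ be $\forall y\,\chi''$, where we may assume that $x$ is free in $\chi'$.
Then $y$ does not belong to $Y=\FV(\chi')\cup\FV(t)$.
Restrict the position to $Y$, apply (a) to both formulas, and use the induction hypothesis for the extensions to $Y\cup\{y\}$.
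This proves the claim.

Now let $w$ be a position on $\FV(\forall x\,\chi)\cup\FV(t)$ that satisfies $\forall x\,\chi$.
Extend $w$ so that $x$ matches $t$.
The extension satisfies $\chi$ by (a), and hence $\chi[t/x]$ by the claim.
So $w\models\chi[t/x]$.

\medskip

The propositional axioms are clearly valid.
The rule (G) preserves validity by (a), applied with $Y=\FV(\sigma\to\forall x\,\chi)$.
For Modus Ponens, use (L1) to extend a given position to the free variables of the premises.
\end{proof}

\section{Skolem functions}
In this section, we determine the cost of eliminating Skolem functions.
We first rule out a polynomial bound, and then establish an exponential one.

\subsection{On polynomial elimination}\label{lower}
We shall prove the following theorem.

\begin{thm}\label{lowerthm}
There are a finite language $L$ and $L$-sentences $\theta_{n}$ of size $O(n)$ such that, for $n\geq3$:
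\begin{enumerate}
\item[(a)] $\neg\theta_{n}$ has a proof of size $n^{O(1)}$ from \eqref{dr};
\item[(b)] every $L$-proof of $\neg\theta_{n}$ contains more than $2^{n}$ distinct variables.
\end{enumerate}
\end{thm}

The sentence $\theta_{n}$ describes an edge-coloured graph that can be built locally but not globally.
Colourings of this kind go back to Monk (\cite{Mo}; see also \cite{HHM}).
We need a version in which the number of vertices is polynomial in the number of colours.

\begin{lem}\label{pattern}
For $m\geq8$, there are residues $\rho(i,j,k)$ modulo $m$, for $i<j<k<m^{2}$, with the following property.
For every colouring $c$ of the pairs $i<j<m^{2}$ by residues modulo $m$, there are $i<j<k$ with $c(i,j)+c(j,k)+c(i,k)=\rho(i,j,k)$.
\end{lem}
\begin{proof}
Put $R=m^{2}$ and choose the residues independently and uniformly.
The expected number of colourings without such a triple is
\[
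m^{\binom R2}\Big(1-\frac1m\Big)^{\binom R3}<\exp\Big(\binom R2\Big(\ln m-\frac{R-2}{3m}\Big)\Big)<1.\qedhere
\]
\end{proof}

The language $L$ has a constant $0$, unary functions $S,l,r$, binary functions $e,g$, and predicates $\approx,I,P,C,D,E,F$.
For a tuple $\bar x$ of length $2n$, put
\[
G(\bar x):=g(x_{1},g(x_{2},\dots g(x_{2n},0)\dots)),\qquad B(\bar x):=\textstyle\bigwedge_{k}(x_{k}\approx0\vee x_{k}\approx S0).
\]
Let $\theta_{n}$ be the conjunction of the universal closures of the following formulas.
\begin{enumerate}
\item[(A1)] The axioms stating that $\approx$ is an equivalence relation respected by all symbols of $L$, and $\neg\,0\approx S0$.
\item[(A2)] $e(x,0)\approx Sx$ and $e(x,Sy)\approx e(e(x,y),y)$.
\item[(A3)] $I(lh)\wedge I(rh)$, and $I(i)\to\exists\bar x\,(B(\bar x)\wedge i\approx G(\bar x))$.
\item[(A4)] $B(\bar x)\wedge B(\bar x')\wedge G(\bar x)\approx G(\bar x')\to\bigwedge_{k}x_{k}\approx x'_{k}$.
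\item[(A5)] $I(i)\to\exists y\,P(i,y)$.
\item[(A6)] $P(lh,y)\wedge P(rh,y')\to\exists c\,C(y,y',c)$.
\item[(A7)] $P(i,y)\wedge P(j,y')\wedge P(k,y'')\wedge C(y,y',a)\wedge C(y',y'',b)\wedge C(y,y'',c)$\\
${}\to\neg F(i,j,k,a,b,c)$.
\item[(A8)] $D(0,0)\wedge\neg E(0,i,j,c)$.
\item[(A9)] $D(u,h)\wedge C(y,y',c)\to\exists u'\,\big[D(u',Sh)\wedge{}$\\
$\forall i,j,d\,\big(E(u',i,j,d)\to E(u,i,j,d)\vee(i\approx lh\wedge j\approx rh\wedge d\approx c)\big)\big]$.
\item[(A10)] $D(u,e(0,S^{4n}0))\to\exists i,j,k,a,b,c$\\
$\big(E(u,i,j,a)\wedge E(u,j,k,b)\wedge E(u,i,k,c)\wedge F(i,j,k,a,b,c)\big)$.
\end{enumerate}
Informally, $P(i,y)$ says that $y$ is a vertex with index $i$, the predicate $C$ colours the edges, and $F$ lists the forbidden triangles.
The predicates $D$ and $E$ describe finite tables of colours.

\begin{proof}[Proof of Theorem \ref{lowerthm}(a)]
Assume $\theta_{n}$ and \eqref{dr}, so that
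\begin{equation}\label{use}
\forall i\,\big(I(i)\to P(i,f(i))\big).
\end{equation}
We do \emph{not} know that $f$ respects $\approx$, so it may select many vertices with equivalent indices.
To repair this, let $G_{k}(\bar z;x)$ be $G(\bar z)$ with $x$ in place of $z_{k}$, and define
\begin{align*}
x\simeq_{k}x'&:=x\approx x'\wedge\forall\bar z\,\big(f(G_{k}(\bar z;x))\approx f(G_{k}(\bar z;x'))\big),\\
\Sel(i,y)&:=I(i)\wedge\exists\bar x\,\big[\textstyle\bigwedge_{k}(x_{k}\simeq_{k}0\vee x_{k}\simeq_{k}S0)\wedge i\approx G(\bar x)\wedge y\approx f(G(\bar x))\big].
\end{align*}
Each $\simeq_{k}$ is an equivalence relation, and $\Sel$ respects $\approx$ in both arguments.
We derive:
\begin{enumerate}
\item[(i)] $\Sel(i,y)\to P(i,y)$;
\item[(ii)] $I(i)\to\exists y\,\Sel(i,y)$;
\item[(iii)] $\Sel(i,y)\wedge\Sel(i,y')\to y\approx y'$.
\end{enumerate}
Item (i) follows from \eqref{use} and (A1).
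For (ii), take $\bar x$ from (A3).
For $k=1,\dots,2n$ in turn, replace the witness $x_{k}$ by the term $0$ or $S0$ to which it is $\approx$-equivalent.
This preserves $i\approx G(\bar x)$ and secures $x_{k}\simeq_{k}0\vee x_{k}\simeq_{k}S0$.
The two cases yield the same existential formula, so they merge after each step.
For (iii), let $\bar x$ and $\bar x'$ be the two witnesses.
By (A4) we have $x_{k}\approx x'_{k}$, and hence $x_{k}\simeq_{k}x'_{k}$ because $\neg\,0\approx S0$.
Changing one coordinate at a time gives $f(G(\bar x))\approx f(G(\bar x'))$.

\medskip

Next, let $J(h)$ be the formula
\[
\exists u\,\big[D(u,h)\wedge\forall i,j,c\,\big(E(u,i,j,c)\to\exists y,y'\,(\Sel(i,y)\wedge\Sel(j,y')\wedge C(y,y',c))\big)\big].
\]
It respects $\approx$, and (A8) gives $J(0)$.
Suppose that $u$ witnesses $J(h)$.
By (A3) and (ii), there are $y,y'$ with $\Sel(lh,y)$ and $\Sel(rh,y')$.
By (i) and (A6), there is $c$ with $C(y,y',c)$.
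Then (A9) provides a witness for $J(Sh)$.

We now shorten the induction in the well-known way (See \cite{Pu}).
Put $J'(y):=\forall x\,(J(x)\to J(e(x,y)))$.
By (A2), we have $J'(0)$ and $J'(y)\to J'(Sy)$.
In $4n$ steps we reach $J'(S^{4n}0)$, and hence $J(e(0,S^{4n}0))$.
Apply (A10) to the witness $u$.
This gives three edges between selected vertices, whose endpoints agree up to $\approx$ by (iii).
By (i) and (A1), they contradict (A7).
The whole derivation has size polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}(b)]
Put $m=2^{n}$, and take $\rho$ from Lemma \ref{pattern}.
Suppose that $\pi$ is an $L$-proof of $\neg\theta_{n}$ with at most $m$ variables.
We build a local model for $\pi$ in which $\theta_{n}$ is valid, contradicting Lemma \ref{sound}.

\medskip

An $X$-position assigns natural numbers to some variables in $X$, and partitions the others into blocks called \emph{vertices}.
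Each vertex has an index below $m^{2}$, and each pair of distinct vertices has a colour below $m$.
We forbid any triangle whose vertices have indices $i<j<k$ and whose colours add up to $\rho(i,j,k)$ modulo $m$.
Restriction forgets variables, and deletes the vertices that become empty.

Atoms are evaluated in the following structure, whose domain consists of $\mathbb N$ and the vertices.
\begin{itemize}
\item All functions take values in $\mathbb N$ and read a vertex as $0$.
We put $Sx=x+1$, $e(x,y)=x+2^{y}$, and $g(x,y)=x+2y$.
The pair $(lh,rh)$ runs periodically through all pairs $i<j<m^{2}$.
\item The relation $\approx$ is the identity, and $I$ is the set of numbers below $m^{2}$.
\item $P(i,y)$ holds if $y$ is a vertex with index $i$, and $C(y,y',c)$ holds if $y,y'$ are distinct vertices whose edge has colour $c$.
\item $F(i,j,k,a,b,c)$ holds if $i<j<k<m^{2}$, $a,b,c<m$, and $a+b+c\equiv\rho(i,j,k)$ modulo $m$.
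\item Numbers code finite sequences of colours, with $0$ coding the empty one.
$D(u,h)$ holds if $u$ codes a sequence of length $h$.
$E(u,i,j,c)$ holds if, for some $h$ with $(lh,rh)=(i,j)$, entry number $h$ of this sequence exists and is $c$.
\end{itemize}

Conditions (L1) and (L3) are clear, where $x$ matches $t$ if both have the same value.
Condition (L2) is clear too, unless $\{x\}$ is a new vertex.
In that case, the edges from $\{x\}$ to the vertices meeting $X$ are already coloured, and we colour the others one at a time.
Each triangle completed by an edge excludes at most one colour for that edge.
There are fewer than $m$ such triangles, so some colour remains.

\medskip

Finally, we check $\theta_{n}$ using Lemma \ref{sound}(a).
The quantifier-free axioms hold in all of the above structures.
The existential quantifier in (A5) is witnessed by a new vertex, and all the others are witnessed by numbers.
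In (A6), the two vertices are distinct because $lh<rh$.
In (A9), append $c$ to $u$.
In (A10), the sequence $u$ has length $m^{4}$, so it gives each pair at least one colour, and Lemma \ref{pattern} applies.
\end{proof}

\begin{rem}\label{steps}
Part (b) also bounds the number of inferences.
Call a variable \emph{active} if it occurs in $\theta_{n}$, or is the variable $x$ of some use of (Q) or (G).
Replacing all other variables by $0$, and deleting their quantifiers, leaves a proof.
Hence (Q) and (G) are used at least $2^{n}-O(n)$ times.
\end{rem}

\subsection{Exponential elimination}\label{upper}
In the previous section, a term with $2n$ argument places gave access to $2^{2n}$ coherent values of $f$.
We now show that no proof can do essentially better.

\medskip

Fix a Skolem system over $L$, and a proof $\pi$ of an $L$-sentence $\psi$ from the axioms $\Sk_{j}$ and a set $\Gamma$ of $L$-sentences.
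We may assume that every $\Sk_{j}$ is a line of $\pi$, and we count the terms $f_{j}(\bar x)$ among the terms of $\pi$.
Let $s\geq2$ bound the total size of $\pi$, these terms, and the sentences $\Ex_{j}$.

\begin{thm}\label{main}
There is an $L$-proof of $\psi$, from $\Gamma$ and the sentences $\Ex_{j}$, of size $2^{O(s^{2}\log s)}$.
\end{thm}

We first build a local model for $\pi$ over an arbitrary $L$-structure $\mathfrak M$ satisfying $\Gamma$ and the $\Ex_{j}$.
We then turn this construction into a formal proof.
Throughout, only the symbols and variables of $\pi$ are used, and $V$ is the set of these variables.

\subsubsection{Addresses}
First of all, we decide which terms to keep track of.
The \emph{addresses} of a term are words over the positive integers.
Every term has the empty address $\eps$, and $g(t_{1},\dots,t_{k})$ also has the address $iq$ for each address $q$ of $t_{i}$.
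Let $\Pi$ consist of $\eps$ and all contiguous subwords of addresses of terms in $\pi$.
There are at most $s$ such addresses, they are closed under prefixes, and each has length below $s$.
Hence $|\Pi|\leq s^{2}$.

Define
\[
T_{p}:=\{t: pq\in\Pi\text{ for every address $q$ of $t$}\}.
\]
Let $T(X)$ be the set of terms in $T_{\eps}$ with variables in $X$.
The following facts are immediate, for $p\in\Pi$.
\begin{itemize}
\item[(T1)] $T_{qp}\subseteq T_{p}$, and every variable lies in $T_{p}$.
\item[(T2)] $g(t_{1},\dots,t_{k})\in T_{p}$ if and only if $t_{i}\in T_{pi}$ for all $i$.
\item[(T3)] A subterm at address $p$ in a term of $\pi$ lies in $T_{p}$.
\item[(T4)] A term in $T_{\eps}$ has at most $s^{2}$ symbols, so $|T(V)|\leq(s+1)^{s^{2}}$.
\end{itemize}
Call $W\subseteq T(V)$ \emph{closed} if it contains the subterms of its members and the predecessors of its Skolem terms.
Each $T(X)$ is closed, since the addresses of a predecessor of $t$ are among those of $t$.

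\subsubsection{A substitute for equality}
Secondly, we define indiscernibility up to a given depth.
A \emph{context} of depth $0$ is an atom $R(z_{1},\dots,\square,\dots,z_{k})$ with distinct new variables and one hole.
A context of depth $d+1$ arises from one of depth $d$ by replacing the hole by $g(z'_{1},\dots,\square,\dots,z'_{k'})$, with $g\in L$ and further new variables.
Up to renaming, there are at most $(s+1)^{d+1}$ contexts of depth at most $d$.
Let $a\equiv_{d}b$ be the $L$-formula
\[
\textstyle\bigwedge_{K}\forall\bar z\,\big(K[a]\leftrightarrow K[b]\big),
\]
where $K$ ranges over these contexts.
We have the following.
\begin{itemize}
\item[(E1)] Each $\equiv_{d}$ is an equivalence relation, and $a\equiv_{d+1}b$ implies $a\equiv_{d}b$.
\item[(E2)] If $g\in L$ and $a_{i}\equiv_{d+1}b_{i}$ for all $i$, then $g(\bar a)\equiv_{d}g(\bar b)$.
\item[(E3)] If $a_{i}\equiv_{s}b_{i}$ for all $i$, then $\chi(\bar a)\leftrightarrow\chi(\bar b)$, where $\chi$ is a predicate symbol or one of the $\varphi_{j}$.
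\end{itemize}
For (E2) and (E3), replace one occurrence at a time, using induction on $\chi$ in the latter case.

\subsubsection{Configurations}
Thirdly, we define our finite stocks of Skolem constants.
Replacing function terms by constants subject to consistency conditions goes back to Ackermann (\cite{Ac}), and choosing Skolem functions generically to Winkler (\cite{Wi}).
The new ingredient is the family of relations indexed by $\Pi$.

\begin{defi}[Configuration]
Let $W$ be closed.
A \emph{configuration} on $W$ gives a \emph{label} $v_{t}\in\mathfrak M$ to each variable and each Skolem term $t\in W$.
For $g\in L$, we write $v_{g(\bar t)}$ for $g(v_{\bar t})$.
For each $p\in\Pi$, the configuration also gives an equivalence relation $\sim_{p}$ on $W\cap T_{p}$.
The following must hold for terms in $W$.
\begin{itemize}
\item[(C1)] If $t\sim_{qp}t'$, then $t\sim_{p}t'$.
\item[(C2)] If $t_{i}\sim_{pi}t'_{i}$ for all $i$, then $g(\bar t)\sim_{p}g(\bar t')$, for any function symbol $g$.
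\item[(C3)] If $t\sim_{p}t'$, then $v_{t}\equiv_{s+|p|}v_{t'}$.
\item[(C4)] If $t_{i}\sim_{i}t'_{i}$ for all $i$, then $v_{f_{j}(\bar t)}\equiv_{2s}v_{f_{j}(\bar t')}$.
\item[(C5)] $\varphi_{j}(v_{\bar t},v_{\bar u_{j}(\bar t)},v_{f_{j}(\bar t)})$ holds whenever $f_{j}(\bar t)\in W$.
\end{itemize}
\end{defi}
Intuitively, $t\sim_{p}t'$ says that $t$ and $t'$ are interchangeable at the address $p$.
Note that $s+|p|\leq2s$ for all $p\in\Pi$.

\begin{lem}\label{extend}
If $W\subseteq T(X)$ is closed and contains $X$, then every configuration on $W$ extends to $T(X)$.
\end{lem}
\begin{proof}
Add the missing terms in order of length, and Skolem terms of equal length in order of the index of their head symbol.
The domain then stays closed.
So it suffices to add one term $t=g(\bar t)$ whose arguments and predecessors are in $W$.
Note that $t$ is not an argument of any term in $W$.

\medskip

For $p$ with $t\in T_{p}$, call $t'=g(\bar t')\in W$ a \emph{$p$-twin} of $t$ if $t_{i}\sim_{pi}t'_{i}$ for all $i$.
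By (C2), all $p$-twins lie in one class of $\sim_{p}$.
Put $t$ in that class, or in a class of its own if it has no $p$-twin.
This secures (C2).
By (C1), a $qp$-twin is a $p$-twin, and it follows that (C1) is preserved.
To preserve (C3), it suffices by transitivity that
\begin{equation}\label{twin}
v_{t}\equiv_{s+|p|}v_{t'}\quad\text{for every $p$-twin $t'$ of $t$.}
\end{equation}
There are three cases.

\medskip

If $g\in L$, then $v_{t}$ is already determined.
Now \eqref{twin} follows from (C3) for the arguments, and (E2).
There is no new instance of (C4) or (C5).

Suppose that $g=f_{j}$ and that $t$ has an $\eps$-twin $t^{*}$.
Put $v_{t}:=v_{t^{*}}$.
By (C4), every $\eps$-twin $t'$ satisfies $v_{t'}\equiv_{2s}v_{t^{*}}$.
This gives the new instances of (C4).
It also gives \eqref{twin}, since every $p$-twin is an $\eps$-twin.
Corresponding arguments of $t$ and $t^{*}$ have $\equiv_{s}$-equivalent labels by (C3).
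So do corresponding predecessors by (C4), as their arguments are initial segments of those of $t$ and $t^{*}$.
Hence (C5) passes from $t^{*}$ to $t$ by (E3).

Finally, suppose that $g=f_{j}$ and that $t$ has no $\eps$-twin, and hence no twin at all.
Then (C5) is the only requirement on $v_{t}$, and $\Ex_{j}$ provides a witness.
This is the one place where a Skolem constant is chosen.
\end{proof}

Let the $X$-positions be the configurations on $T(X)$, with the obvious restrictions.
An atom $R(\bar t)$ of $\pi$ is true at a position if $R(v_{\bar t})$ holds in $\mathfrak M$.

\begin{lem}\label{islocal}
This is a local model for $\pi$.
Moreover, in \textup{(L1)} the label of a new variable can be any element of $\mathfrak M$.
\end{lem}
\begin{proof}
For (L1), the empty configuration extends to $T(\emptyset)$ by Lemma \ref{extend}.
Given an $X$-position and $x\notin X$, give $x$ any label and put it in a class of its own for every $p$.
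This is a configuration on $T(X)\cup\{x\}$, and Lemma \ref{extend} applies.

\medskip

For (L2), put $W_{1}=T(Y)$ and $W_{2}=T(X\cup\{x\})$.
Their intersection is $W_{0}=T(X)$.
Keep all the given data, and for $t\in W_{1}$ and $t'\in W_{2}$ declare
\begin{equation}\label{mixed}
t\sim_{p}t'\quad\text{iff}\quad t\sim_{p}c\text{ and }c\sim_{p}t'\text{ for some }c\in W_{0}\cap T_{p}.
\end{equation}
As the two positions agree on $W_{0}$, this yields an equivalence relation that extends both given ones.
Conditions (C1) and (C3) follow by passing through $c$, and (C5) has no new instances.

For (C2), let $g(\bar t)\in W_{1}$ and $g(\bar t')\in W_{2}$ satisfy $t_{i}\sim_{pi}t'_{i}$ for all $i$.
Choose $c_{i}\in W_{0}\cap T_{pi}$ as in \eqref{mixed}.
The crucial point is that $g(\bar c)\in W_{0}\cap T_{p}$, by (T2) and (T1).
Hence $g(\bar t)\sim_{p}g(\bar c)\sim_{p}g(\bar t')$, by (C2) on each side.
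The same argument with $p=\eps$ proves (C4).
We thus have a configuration on the closed set $W_{1}\cup W_{2}$, and Lemma \ref{extend} extends it to $T(Y\cup\{x\})$.

\medskip

For (L3), note that $t$ occurs in $\pi$, so $t\in T_{\eps}$.
Say that $x$ matches $t$ if $x\sim_{p}t$ for every $p$ with $t\in T_{p}$.
Given a $Y$-position, put $v_{x}:=v_{t}$.
Put $x$ in the class of $t$ for those $p$, and in a class of its own for all other $p$.
Condition (C1) holds by (T1), condition (C3) is clear, and the others have no new instances.
Now apply Lemma \ref{extend}.

Finally, let $x$ match $t$, and let $\alpha$ be an atom as in (L3).
Let $r$ be the subterm at address $p$ in an argument of $\alpha$.
Both $\alpha$ and $\alpha[t/x]$ occur in $\pi$, so $r$ and $r[t/x]$ lie in $T_{p}$ by (T3).
We obtain $r\sim_{p}r[t/x]$ by induction on $r$, using matching when $r$ is $x$ and (C2) when $r$ is compound.
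For $p=\eps$, it follows from (C3) and (E3) that $\alpha$ and $\alpha[t/x]$ have the same value.
\end{proof}

\begin{lem}\label{reflect}
Let $\chi(\bar x)$ be an $L$-formula with all free variables shown, and let $\bar t$ be terms of $T(X)$, free for $\bar x$, such that $\chi(\bar t)$ is a subformula of $\pi$.
An $X$-position satisfies $\chi(\bar t)$ if and only if $\chi(v_{\bar t})$ holds in $\mathfrak M$.
In particular, all hypotheses of $\pi$ are valid.
\end{lem}
\begin{proof}
We use induction on $\chi$.
For atoms, note that labelling commutes with the function symbols of $L$.
Connectives are immediate.
For $\forall y\,\chi'$, discard those $t_{i}$ for which $x_{i}$ is not free, and restrict the position to the variables of the others.
These do not include $y$.
Now use Lemma \ref{sound}(a), the induction hypothesis for the tuple $\bar t,y$, and the fact that $v_{y}$ takes every value in the extensions.

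It follows that the sentences of $\Gamma$ used in $\pi$ are valid.
The axioms $\Sk_{j}$ are valid by (C5).
\end{proof}

\subsubsection{From configurations to proofs}
By Lemmas \ref{sound}, \ref{islocal}, and \ref{reflect}, $\psi$ holds in $\mathfrak M$.
As configurations have bounded size, this argument can be written out inside predicate logic.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the maximum of $s$, of $|T(V)|$, and of the number of contexts of depth at most $2s$.
Then $N\leq2^{O(s^{2}\log s)}$.
Call a formula or proof \emph{small} if it has size $N^{O(1)}$, with an absolute constant in the exponent.
For depths up to $2s$, the formulas $\equiv_{d}$ are small, and (E1)--(E3) have small proofs.
We derive $\psi$ under each of two complementary assumptions.

\medskip

First assume $\forall a,b\,(a\equiv_{0}b)$.
Then no predicate depends on its arguments, so $\Ex_{j}$ yields $\forall\bar x\,\forall\bar y\,\forall y\,\varphi_{j}$.
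Replace each maximal Skolem term in $\pi$ by one fresh variable $b$.
This operation commutes with substitution, so it preserves the logical axioms and rules.
It turns $\Sk_{j}$ into $\forall\bar x\,\varphi_{j}(\bar x,b,\dots,b)$, which we can now derive.
This gives a small proof of $\psi$.

\medskip

Next assume $\neg\,b_{0}\equiv_{0}b_{1}$, for fresh variables $b_{0},b_{1}$.
Let a variable $z$ code the truth value of $z\equiv_{0}b_{1}$.
For every small formula $\beta$ not containing $z$, there is a small proof of
\begin{equation}\label{bool}
\exists z\,(z\equiv_{0}b_{1}\leftrightarrow\beta).
\end{equation}
Introduce a variable $v_{t}$ for each variable or Skolem term $t\in T(V)$.
Also introduce a variable coding `$t\sim_{p}t'$' for each $p\in\Pi$ and $t,t'\in T_{p}$.
For closed $W$, let $\bar z_{W}$ list those variables whose indices involve only terms in $W$.
Let $\Conf_{W}(\bar z_{W})$ be the conjunction of all instances over $W$ of (C1)--(C5) and of the axioms for equivalence relations.
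Each instance is determined by at most three terms and two addresses, so $\Conf_{W}$ is a small $L$-formula.
We write $\bar z_{X}$ and $\Conf_{X}$ when $W=T(X)$.
Agreement of two positions is expressed by their sharing variables, so no equality is needed.

\medskip

We claim that each instance of (L1)--(L3) has a small proof.
Consider one step in the proof of Lemma \ref{extend}, which is the implication
\begin{equation}\label{step}
\Conf_{W}\to\exists(\bar z_{W\cup\{t\}}\setminus\bar z_{W})\,\Conf_{W\cup\{t\}}.
\end{equation}
For $t''\in W$, the new truth value of $t\sim_{p}t''$ is the disjunction over $t'$ of `$t'$ is a $p$-twin and $t'\sim_{p}t''$'.
This formula is small, so \eqref{bool} applies.
A new label is chosen by distinguishing at most $N+1$ cases: there is a first $\eps$-twin, or there is none and we use $\Ex_{j}$.
To verify a new conjunct, we distinguish cases according to the at most two twins involved.
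In each case, the argument given above uses $O(s)$ old conjuncts and instances of (E1)--(E3).
Hence \eqref{step} has a small proof.
Lemma \ref{extend} is a chain of at most $N$ such steps.

The constructions in Lemma \ref{islocal} are handled in the same way.
The new truth values in \eqref{mixed} are small disjunctions.
The verification of (C2) and (C4) splits into cases according to the tuple $\bar c$, and there are at most $N$ cases because $g(\bar c)\in T(X)$.
The induction on $r$ has at most $s$ steps.
This proves the claim.

\medskip

Now translate the subformulas of $\pi$ into $L$.
Put $\tr{R(\bar t)}:=R(v_{\bar t})$, let $\tr{\cdot}$ commute with $\neg$ and $\to$, and follow \eqref{truth} for quantifiers:
\[
\tr{\forall x\,\chi}:=\forall(\bar z_{Z\cup\{x\}}\setminus\bar z_{Z})\,\big(\Conf_{Z\cup\{x\}}\to\tr{\chi}\big),\qquad Z=\FV(\forall x\,\chi).
\]
Each quantifier contributes one formula $\Conf$, so $\tr{\chi}$ is small.
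Its free variables are among $b_{1}$ and $\bar z_{\FV(\chi)}$.
Moreover, $\Conf_{Y}\to\Conf_{X}$ for $X\subseteq Y$ follows by extracting conjuncts.

Each instance of Lemma \ref{sound}(a) now has a small proof, from one instance of (L2).
The inductions in Lemmas \ref{sound}(b) and \ref{reflect} visit each subformula once.
Each visit uses at most $O(s)$ instances of (L1)--(L3) and Lemma \ref{sound}(a).
Hence, going through $\pi$ line by line, we obtain a small proof of $\Conf_{\FV(\chi)}\to\tr{\chi}$ for every line $\chi$.
We also have small proofs of $\Conf_{\emptyset}\to(\tr{\psi}\leftrightarrow\psi)$ by Lemma \ref{reflect}, and of $\exists\bar z_{\emptyset}\,\Conf_{\emptyset}$ by (L1).
Together these give $\psi$.

\medskip

It remains to eliminate $b_{0},b_{1}$ and to combine the two cases.
\end{proof}

We can now answer the question from the introduction.

\begin{cor}\label{pudlak}
In predicate logic without equality, no axiom \eqref{sk} with $\forall\bar x\,\exists y\,\varphi$ provable gives a superexponential speed-up.
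The axiom \eqref{dr} gives a speed-up from $s$ to $2^{s^{\delta}}$, for some $\delta>0$.
\end{cor}
\begin{proof}
For the first part, apply Theorem \ref{main} and prefix a fixed proof of $\forall\bar x\,\exists y\,\varphi$.
For the second part, $\forall x\,\exists y\,(\exists z\,P(x,z)\to P(x,y))$ is the Drinker's principle with one parameter, and Theorem \ref{lowerthm} applies.
\end{proof}

\section{Deskolemization and parameters}\label{appl}
We collect some consequences of Theorems \ref{lowerthm} and \ref{main}.

\subsection{Skolemized sentences}
First of all, we treat the problem of \cite{BHW} for proofs with cuts, with size measured in symbols.
Let $A$ be a sentence, with its bound variables renamed apart, and recall that $\forall$ is our only primitive quantifier.
The \emph{structural Skolemization} $\sk(A)$ deletes each positive quantifier $\forall y$ and replaces $y$ by $f(\bar x)$.
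Here $f$ is new, and $\bar x$ lists the variables of the negative quantifiers above $\forall y$, outermost first.

\begin{thm}\label{desk}
If $A$ has size at most $s$ and $\sk(A)$ has a proof of size at most $s$, then $A$ has a proof of size $2^{s^{O(1)}}$.
There are sentences $A_{n}$ of size $O(n)$ such that $\sk(A_{n})$ has a proof of size $n^{O(1)}$, while every proof of $A_{n}$ has size at least $2^{n}$.
\end{thm}
\begin{proof}
Number the positive quantifiers of $A$ so that outer ones precede inner ones.
Let the $j$-th be $\forall y\,\chi(\bar x,\bar y,y)$, where $\bar y$ lists the variables of the positive quantifiers above it.
Let $\bar u_{j}(\bar x)$ be the Skolem terms that replace $\bar y$.
Their arguments are initial segments of $\bar x$.
Hence the formulas
\[
\varphi_{j}:=\chi(\bar x,\bar y,y)\to\forall y\,\chi(\bar x,\bar y,y)
\]
define a Skolem system.
Each $\Ex_{j}$ is an instance of the Drinker's principle, and has a proof of polynomial size.

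For a subformula occurrence $H$ of $A$, let $H^{*}$ be $H$ with the variables of the positive quantifiers above it replaced by their Skolem terms.
Let $H^{\sk}$ be the corresponding part of $\sk(A)$.
By induction on $H$, the $\Sk_{j}$ yield $H^{\sk}\to H^{*}$ if $H$ is positive, and $H^{*}\to H^{\sk}$ if $H$ is negative.
The step for the $j$-th positive quantifier is exactly $\Sk_{j}$, and the other steps hold by monotonicity.
So $A$ has a proof of size $s^{O(1)}$ from the $\Sk_{j}$, and Theorem \ref{main} applies.

\medskip

For the second part, take $A_{n}=\neg\theta_{n}$ with its bound variables renamed apart, which does not affect Theorem \ref{lowerthm}.
Then $\sk(A_{n})$ is the negation of the sentence obtained by Skolemizing the existential quantifiers of $\theta_{n}$.
That sentence implies $\theta_{n}$ by a proof of polynomial size.
It also contains \eqref{use}, as the Skolemized form of (A5), and this was our only use of \eqref{dr}.
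Theorem \ref{lowerthm} now gives both bounds.
\end{proof}

\subsection{The role of function symbols}
Secondly, the lower bound used a binary function symbol $g$ to pack many parameters into the single argument of $f$.
Without function symbols this is impossible, and the cost collapses.

\begin{cor}
If $L$ has no function symbols other than constants, then an axiom \eqref{sk} with unary $f$ can be replaced by $\forall x\,\exists y\,\varphi$ at polynomial cost.
\end{cor}
\begin{proof}
Every term in $T(V)$ has the form $f^{k}(a)$, where $k<s$ and $a$ is a variable or a constant.
All contexts have depth $0$.
Hence $N=s^{O(1)}$ in the proof of Theorem \ref{main}.
\end{proof}

\subsection{The role of equality}
Thirdly, equality in the \emph{old} language does no harm.

\begin{cor}
In predicate logic with equality, Skolem functions can be eliminated at exponential cost from any proof that uses the congruence axioms only for the symbols of $L$.
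\end{cor}
\begin{proof}
Treat `$=$' as an ordinary predicate.
Put into $\Gamma$ the universal closures of the equivalence axioms, and of the congruence axioms for the symbols of $L$ that occur.
Now apply Theorem \ref{main}.
\end{proof}

We finish with a remark on the distinction between Skolem constants and functions.

\begin{rem}[On the number of parameters]
With no parameters, a Skolem axiom is removed by a single elimination of an existential quantifier, which is the observation behind \cite[\S3.2]{BS}.
By Theorem \ref{lowerthm}, one parameter can already cost an exponential.
By Theorem \ref{main}, further parameters never cost more than an exponential.
In logic without equality, a Skolem function is thus worth at most exponentially many Skolem constants, and sometimes that many are needed.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ac} W.~Ackermann, \emph{Solvable cases of the decision problem}, North-Holland, 1954.
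\bibitem{AB} J.~P.~Aguilera and M.~Baaz, \emph{Unsound inferences make proofs shorter}, J. Symb. Log. \textbf{84} (2019), 102--122.
\bibitem{Av} J.~Avigad, \emph{Eliminating definitions and Skolem functions in first-order logic}, ACM Trans. Comput. Log. \textbf{4} (2003), 402--415.
\bibitem{BHW} M.~Baaz, S.~Hetzl, and D.~Weller, \emph{On the complexity of proof deskolemization}, J. Symb. Log. \textbf{77} (2012), 669--686.
\bibitem{BS} B.~van den Berg and S.~Sanders, \emph{Reverse Mathematics and parameter-free Transfer}, Ann. Pure Appl. Logic \textbf{170} (2019), 273--296.
\bibitem{CK} P.~Clote and J.~Kraj\'\i\v{c}ek, \emph{Open problems}, in: Arithmetic, proof theory, and computational complexity, Oxford University Press, 1993, 1--19.
\bibitem{HHM} R.~Hirsch, I.~Hodkinson, and R.~D.~Maddux, \emph{Provability with finitely many variables}, Bull. Symb. Log. \textbf{8} (2002), 348--379.
\bibitem{Ko} J.~Komara, \emph{Efficient elimination of Skolem functions in $\mathrm{LK}^{\mathrm h}$}, arXiv:1909.01697.
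\bibitem{Ma} R.~D.~Maddux, \emph{Nonfinite axiomatizability results for cylindric and relation algebras}, J. Symb. Log. \textbf{54} (1989), 951--974.
\bibitem{Mo} J.~D.~Monk, \emph{Provability with finitely many variables}, Proc. Amer. Math. Soc. \textbf{27} (1971), 353--358.
\bibitem{Pu} P.~Pudl\'ak, \emph{The lengths of proofs}, in: Handbook of proof theory, North-Holland, 1998, 547--637.
\bibitem{Wi} P.~M.~Winkler, \emph{Model-completeness and Skolem expansions}, in: Model theory and algebra, Lecture Notes in Math. 498, Springer, 1975, 408--463.
\end{thebibliography}

\end{document}
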